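\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[onehalfspacing]{setspace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\SC}{\mathcal{C}}
\newcommand{\pp}{\succcurlyeq}
\newcommand{\noi}{\noindent}
\newcommand{\ep}{~$\Box$\vspace{\baselineskip}}

\title{Cauchy's Equation for Anticomonotonicity:\\ Three Hedges Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anticomonotonic (``AC'') random variables move in opposite directions, so that each hedges the other. Principi, Wakker, and Wang (2025) showed that a functional that is additive on AC pairs is additive if the state space is finite, and is linear if it is continuous or monotonic. This paper gives a simpler, self-contained proof of their full theorem. If $Y$ takes finitely many values and $k$ is large, then
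\[
I(X+Y)=I(X+kY)+I(-kY)+I(Y)=I(X)+I(Y)
\]
by three applications of AC additivity. A limit does the rest. We also shorten the proofs of their two theorems on preferences: (a) AC independence characterizes Anscombe--Aumann expected utility; (b) AC convexity characterizes concave utility.

\medskip
\noi\textbf{Keywords}: Anticomonotonicity, Cauchy's equation, hedging, expected utility

\noi\textbf{JEL Classification}: D81, C60, C02
\end{abstract}

\section{Introduction}

\noi Many models of decision under uncertainty arise from imposing a classical axiom on special pairs of acts only. The best-known pairs are the comonotonic ones, which move in the same direction. Additivity on such pairs leads to the Choquet integral \citep{S86}, and independence on such pairs leads to Choquet expected utility \citep{S89}.

Anticomonotonic (AC) pairs move in opposite directions. \citet{ACV21} used them to study hedging under ambiguity. \citet{PWW25}, PWW henceforth, discovered that restricting additivity to AC pairs loses nothing: under weak conditions, full additivity returns. This is their main theorem (Theorem~\ref{T1} below), and their results on expected utility, arbitrage, and bookmaking all rest on it.

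The only earlier proof known to us is PWW's. It first shows that the functional is odd, and next that it is comonotonically additive. It then enumerates a finite state space, splits each of two acts into an increasing and a decreasing part, and regroups the four parts. Finally, it passes to general acts through joint finite partitions, a theorem of \citet{A66}, and approximation.

This paper replaces everything before the approximation by one chain of three equalities. The idea is to let one of the two acts order the states. If $Y$ is simple, then a large multiple of $Y$ outweighs all variation in $X$, so that $X+kY$ moves with $Y$. Oddness, comonotonic additivity, enumerations, and joint partitions are no longer needed, and no outside result is invoked.

We then turn to PWW's two other theorems. Their generalization of \citeauthor{AA63}'s (\citeyear{AA63}) theorem (Theorem~\ref{T3} below) follows from Theorem~\ref{T1} by a standard reduction. Their characterization of concave utility (Theorem~\ref{T4} below) has a short separate proof. All three statements are due to PWW. Our contribution lies in the proofs.

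\section{Anticomonotonic additivity: three equalities}\label{S2}

\noi This section presents the main result. Let $\Omega$ be a nonempty \emph{state space} with a sigma-algebra $\F$ of \emph{events}. Let $B$ be the space of bounded measurable functions $\Omega\to\R$, with sup-norm $\|\cdot\|$. Until \S\ref{S4}, \emph{acts} are elements of $B$. An act is \emph{simple} if it takes finitely many values. Acts $X,Y$ are \emph{AC} if
\[
\text{for all }\omega,\omega'\in\Omega:\quad
\bigl(X(\omega)-X(\omega')\bigr)\bigl(Y(\omega)-Y(\omega')\bigr)\le 0,
\]
and \emph{comonotonic} if these products are all nonnegative. Real numbers are identified with constant acts, which are AC with all acts.

Consider Cauchy's equation for a functional $I:B\to\R$:
\begin{equation}\label{cauchy}
I(X+Y)=I(X)+I(Y).
\end{equation}
We call $I$ \emph{additive} if Eq.~\ref{cauchy} holds for all pairs of acts, and \emph{AC additive} if it holds for all AC pairs. An additive $I$ is \emph{linear} if also $I(\alpha X)=\alpha I(X)$ for all $\alpha\in\R$ and $X\in B$. We call $I$ \emph{monotonic} if $X\ge Y$ statewise implies $I(X)\ge I(Y)$. Continuity refers to the sup-norm.

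\begin{theorem}[PWW, Theorem 1]\label{T1}
Let $I:B\to\R$. Suppose that (a) $I$ is continuous, (b) $I$ is monotonic, or (c) $\Omega$ is finite. Then $I$ is AC additive if and only if it is additive. In cases (a) and (b), this holds if and only if $I$ is linear.
\end{theorem}

Complete proofs are collected in the Appendix. The core of this one is that, for simple $Y$ and large $k$, each of the following equalities is an instance of AC additivity:
\begin{equation}\label{chain}
\begin{aligned}
I(X+Y)&=I(X+kY)+I\bigl((1-k)Y\bigr)\\
&=I(X+kY)+I(-kY)+I(Y)\\
&=I(X)+I(Y).
\end{aligned}
\end{equation}
This settles case (c). Case (a) follows by taking limits, and case (b) is contained in case (a).

Eq.~\ref{chain} gives more than PWW's finite-state lemma (their Lemma 11), because $X$ is arbitrary. Thus, on any state space and without any regularity of $I$, AC additivity implies Eq.~\ref{cauchy} whenever \emph{one} of the two acts is simple. PWW asked whether regularity can be dropped for all pairs of acts. We do not settle that question.

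\section{The intuition of the proof}\label{S3}

\noi This section is informal and is not used in the proofs. Think of $I$ as a price that is additive whenever one position hedges the other. An investor who holds $X+Y$ can book it as three positions,
\[
X+kY,\qquad -kY,\qquad Y.
\]
The short position in the middle hedges both of its neighbors. Netting it against the left one leaves $X$ and $Y$, priced separately. Netting it against the right one leaves $(1-k)Y$. This is still short in $Y$, so it can be netted against the left one as well, leaving $X+Y$, priced as a whole. No netting changes the total price. The argument has no comonotonic analog, because a short position in a nonconstant $Y$ never moves with $Y$.

Written out, PWW's derivation of Eq.~\ref{cauchy} on a finite state space uses eight AC pairs, whereas Eq.~\ref{chain} uses three. No chain of such splittings and nettings can be shorter if $X,Y$ are not AC. Each step changes the number of terms by one, so going from one term to two takes an odd number of steps, and a single step requires $X,Y$ to be AC.

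Two ingredients have precedents. The splitting $X=(X+kY)+(-kY)$ is a variant of PWW's splitting into an increasing and a decreasing part. It also resembles the usual way of writing a Lipschitz function as a difference of increasing functions. Bracketing a triple sum in two ways is the familiar cocycle identity for Cauchy differences \citep[see][]{JKT68}. The simplification comes from using a multiple of $Y$ itself as the decreasing part of $X$.

\section{Basic definitions for preferences}\label{S4}

\noi The remaining results use PWW's decision framework. The \emph{outcome} set $\SC$ is a \emph{mixture space}. That is, outcomes $\alpha x+(1-\alpha)y$ are defined for all $x,y\in\SC$ and $\alpha\in[0,1]$, subject to:
\begin{enumerate}[label=(\roman*)]
\item identity: $1x+0y=x$;
\item commutativity: $\alpha x+(1-\alpha)y=(1-\alpha)y+\alpha x$;
\item distributivity: $\alpha(\beta x+(1-\beta)y)+(1-\alpha)y=\alpha\beta x+(1-\alpha\beta)y$.
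\end{enumerate}
A binary relation $\pp$ is given on $\SC$. A \emph{preference interval} is a set of outcomes that contains $y$ whenever it contains some $x,z$ with $x\pp y\pp z$. An \emph{act} is now a map $X:\Omega\to\SC$ such that inverse images of preference intervals are events and, for some outcomes $x,z$, we have $x\pp X(\omega)\pp z$ for all $\omega$. Outcomes double as constant acts. The symbol $B$ remains reserved for real-valued functions.

\begin{assumption}[Structural Assumption]\label{A2}
The outcome set $\SC$ is a mixture space, and $\pp$ extends to a binary relation on acts. As in PWW, statewise mixtures of acts are understood to be acts.
\end{assumption}

We write $\succ$ for strict preference and $\sim$ for indifference. \emph{Weak ordering} means that $\pp$ is complete and transitive. \emph{Monotonicity} means that $X(\omega)\pp Y(\omega)$ for all $\omega$ implies $X\pp Y$. \emph{Mixture continuity} means that, for all acts $X,Y,Z$, both
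\[
\{\alpha:\alpha X+(1-\alpha)Z\pp Y\}\quad\text{and}\quad
\{\alpha:Y\pp\alpha X+(1-\alpha)Z\}
\]
are closed subsets of $[0,1]$. Acts $X,Y$ are \emph{AC} if $X(\omega)\succ X(\omega')$ and $Y(\omega)\succ Y(\omega')$ never hold together.

A function $V$ \emph{represents} $\pp$ if $X\pp Y\Leftrightarrow V(X)\ge V(Y)$. \emph{Expected utility} (\emph{EU}) holds if $X\mapsto\int U(X)\,\mathrm dP$ represents $\pp$ for some $U:\SC\to\R$ and some finitely additive probability $P$ on $\F$. We call $U$ \emph{concave} if always
\[
U(\alpha x+(1-\alpha)y)\ge\alpha U(x)+(1-\alpha)U(y).
\]
It is \emph{affine} if equality always holds, and \emph{mixture continuous} if the left side is always continuous in $\alpha$.

\section{Anticomonotonic independence: expected utility}\label{S5}

\noi \emph{Independence} requires, for all acts $X,Y$, outcomes $x$, and $0<\alpha<1$, that
\[
X\sim x\ \Longrightarrow\ \alpha X+(1-\alpha)Y\sim\alpha x+(1-\alpha)Y.
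\]
\emph{AC independence} requires this only when $X$ and $Y$ are AC.

\begin{theorem}[PWW, Theorem 4]\label{T3}
Under Structural Assumption~\ref{A2}, each of the following statements implies the other two.
\begin{enumerate}[label=(\roman*)]
\item $\pp$ is a monotonic, mixture continuous weak order satisfying independence.
\item $\pp$ is a monotonic, mixture continuous weak order satisfying AC independence.
\item EU holds with an affine $U$.
\end{enumerate}
The function $U$ in (iii) is unique up to a positive affine transformation.
\end{theorem}

PWW obtained this result through matching probabilities on bounded ranges of outcomes, an intermediate proposition on convex domains, and a patching of the ranges. We pass to utility units once, as in \citet{S89} and \citet{GS89}, and apply Theorem~\ref{T1} directly. Like PWW, we take utility from the mixture space theorem of \citet{HM53}. It is applied only to constant acts, where the AC restriction plays no role.

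\section{Anticomonotonic convexity: concave utility}\label{S6}

\noi Preferences are \emph{convex} if $X\sim Y$ implies $\alpha X+(1-\alpha)Y\pp X$ for all $0<\alpha<1$. They are \emph{AC convex} if this holds whenever $X$ and $Y$ are AC.

\begin{theorem}[PWW, Theorem 7]\label{T4}
Under Structural Assumption~\ref{A2}, let EU hold with $U$ mixture continuous and $0<P(A)<1$ for some event $A$. Each of the following statements implies the other two.
\begin{enumerate}[label=(\roman*)]
\item Preferences are convex.
\item Preferences are AC convex.
\item The utility function $U$ is concave.
\end{enumerate}
\end{theorem}

For Euclidean outcomes, the equivalence of (i) and (iii) goes back to \citet{DK82}. \citet{WY19} treated the comonotonic restriction. PWW's proof adapts that of Debreu and Koopmans, with interlaced standard sequences and several cases. \citet{HLW26} gave another route, by iterated averaging, for real outcomes on an atomless probability space.

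Our proof covers the general statement and works at a single outcome, one where utility lies farthest below a chord. Using such extremal points is a classical device for convex functions. Near that outcome, small fair bets on $A$ and against $A$ are both strictly attractive. They are AC, and mixing them gives back the sure outcome, which violates AC convexity. Mixtures that remove all risk were studied by \citet{CT02} under the name of sure diversification.

\section{Conclusion}

\noi AC additivity is strong because any act, once combined with a large position in a simple act $Y$, is hedged by every short position in $Y$. Three such hedges give Cauchy's equation. This one observation supports PWW's main theorem and, through it, their AC foundations of linear models.

\section*{Appendix: Proofs}

\noi {\sc Proof of Theorem~\ref{T1}.} Linear functionals are additive, and additive functionals are AC additive. For the converses, let $I$ be AC additive.

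\medskip
\noi {\sc Step 1} [One simple act; case (c)]\\
Let $X$ be any act and $Y$ a simple act. Take $k\ge1$ so large that distinct values of $kY$ differ by at least $2\|X\|$. Then $Y(\omega)>Y(\omega')$ implies $(X+kY)(\omega)\ge(X+kY)(\omega')$. Hence $X+kY$, like $Y$ itself, is AC with every nonpositive multiple of $Y$. Therefore,
\begin{align*}
I(X+Y)&=I(X+kY)+I\bigl((1-k)Y\bigr)\\
&=I(X+kY)+I(-kY)+I(Y)=I(X)+I(Y).
\end{align*}
If $\Omega$ is finite then all acts are simple, so $I$ is additive.

\medskip
\noi {\sc Step 2} [Case (a)]\\
For any acts $X,Y$, the simple acts $Y_n=\lfloor nY\rfloor/n$ converge uniformly to $Y$. By Step 1, $I(X+Y_n)=I(X)+I(Y_n)$, and additivity follows in the limit. Additivity gives $I(\alpha X)=\alpha I(X)$ for rational $\alpha$, and continuity extends this to real $\alpha$.

\medskip
\noi {\sc Step 3} [Case (b)]\\
Constants are AC with all acts, so $I(Y+1/n)=I(Y)+I(1/n)=I(Y)+I(1)/n$ for every act $Y$ and positive integer $n$. If $\|X-Y\|\le1/n$, then $X\le Y+1/n$ and $Y\le X+1/n$, and monotonicity gives $|I(X)-I(Y)|\le I(1)/n$. Thus $I$ is continuous, and Step 2 applies.\ep

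\noi {\sc Proof of Theorem~\ref{T3}.} Besides Theorem~\ref{T1}, we use the mixture space theorem (\citealp{HM53}; see also \citealp{F82}, Ch.~2): \emph{a mixture continuous weak order on a mixture space, for which $x\sim y$ always implies $\frac12x+\frac12z\sim\frac12y+\frac12z$, has an affine representation, unique up to a positive affine transformation.}

Under (iii), the EU functional is monotonic and affine in mixtures of acts, which gives (i). Clearly (i) gives (ii). Now assume (ii).

\medskip
\noi {\sc Step 1} [Utility]\\
Constant acts are AC, so the mixture space theorem gives an affine $U$ representing $\pp$ on $\SC$, with the uniqueness claimed. If $U$ is constant, then monotonicity makes all acts indifferent and any $P$ will do. Otherwise, rescale $U$ so that the interval $U(\SC)$ contains $[-1,1]$. Preference intervals are exactly the inverse images of real intervals under $U$. Hence $D=\{U(X):X\text{ is an act}\}$ is a subset of $B$ containing the closed unit ball. Acts $X,Y$ are AC if and only if $U(X),U(Y)$ are.

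\medskip
\noi {\sc Step 2} [Certainty equivalents]\\
Let outcomes $x,z$ bound the act $X$ from above and below. The closed sets $\{\alpha:\alpha x+(1-\alpha)z\pp X\}$ and $\{\alpha:X\pp\alpha x+(1-\alpha)z\}$ are nonempty and cover $[0,1]$, so they meet. Thus every act is indifferent to an outcome. Let $J(U(X))$ be the utility of an outcome indifferent to $X$. By monotonicity, $J:D\to\R$ is well defined and monotonic, and $X\mapsto J(U(X))$ represents $\pp$.

If $X,Y$ are AC, $X\sim x$, $Y\sim y$, and $0<\alpha<1$, then two uses of AC independence give
\[
\alpha X+(1-\alpha)Y\sim\alpha x+(1-\alpha)Y\sim\alpha x+(1-\alpha)y.
\]
Hence, for all AC $f,g\in D$,
\begin{equation}\label{affine}
J(\alpha f+(1-\alpha)g)=\alpha J(f)+(1-\alpha)J(g).
\end{equation}

\noi {\sc Step 3} [Linearity]\\
With $g=0$, Eq.~\ref{affine} reads $J(\alpha f)=\alpha J(f)$. For $f\in B$, the number $I(f)=J(\alpha f)/\alpha$ is therefore the same for all $\alpha>0$ with $\alpha f\in D$. This $I$ extends $J$, is monotonic, and satisfies $I(1)=1$. For AC $f,g\in B$ and small $\alpha>0$, Eq.~\ref{affine} gives
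\[
I(f+g)=\tfrac2\alpha J\bigl(\tfrac12\alpha f+\tfrac12\alpha g\bigr)
=\tfrac1\alpha\bigl(J(\alpha f)+J(\alpha g)\bigr)=I(f)+I(g).
\]
By Theorem~\ref{T1}, $I$ is linear, so $P(E)=I(1_E)$ is a finitely additive probability. The functionals $I$ and $\int\cdot\,\mathrm dP$ agree on simple functions and are both continuous, so they agree on $B$. This is (iii).\ep

\noi {\sc Proof of Theorem~\ref{T4}.} Integrating the concavity inequality shows that (iii) gives (i), and clearly (i) gives (ii). Assume (ii), and suppose that concavity fails for some mixture of outcomes $x,y$, labeled so that $b=U(x)-U(y)\ge0$. Write $z_t=tx+(1-t)y$ and $u(t)=U(z_t)$. Then $u$ is continuous, and $\alpha z_s+(1-\alpha)z_t=z_{\alpha s+(1-\alpha)t}$.\footnote{For $s\le t$ and $t>0$, put $\beta=1-s/t$. Commutativity and distributivity give $z_s=\beta y+(1-\beta)z_t$, and then $\alpha z_s+(1-\alpha)z_t=\alpha\beta y+(1-\alpha\beta)z_t=z_{(1-\alpha\beta)t}$, as claimed. The case $s>t$ follows by commutativity, and the case $s=t=0$ by distributivity.}

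We use the following observation twice. Let $Z_t$ be acts, indexed by an interval around $0$, such that their EU is continuous in $t$, $\alpha Z_s+(1-\alpha)Z_t=Z_{\alpha s+(1-\alpha)t}$, and $Z_s,Z_t$ are AC whenever $s<0<t$. Then
\begin{equation}\label{valley}
\text{there are no }s<0<t\text{ with }Z_s\succ Z_0\text{ and }Z_t\succ Z_0.
\end{equation}
Otherwise, by the intermediate value theorem, we could move the index of the better act toward $0$ until $Z_s\sim Z_t\succ Z_0$. Because $Z_0$ is a mixture of these two acts, AC convexity would fail.

The function $u(t)-bt$ takes the same value at $0$ and $1$, and a smaller value somewhere in between. Its largest minimizer $c$ thus lies in $(0,1)$. For $c+h\in[0,1]$,
\begin{equation}\label{support}
u(c+h)\ge u(c)+bh,\quad\text{strictly if }h>0.
\end{equation}
In particular, $u(c+h)>u(c)$ for $h>0$. Eq.~\ref{valley}, applied to the constant acts $z_{c+h}$, then gives $u(c+h)\le u(c)$ for $h<0$.

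Let $p=P(A)$. For $|t|\le\min\{c,1-c\}$, let $Z_t$ yield $z_{c+(1-p)t}$ on $A$ and $z_{c-pt}$ on $A^c$. By the preceding paragraph, the strictly better outcome is on $A$ if $t>0$ and on $A^c$ if $t<0$. So $Z_s,Z_t$ are AC whenever $s<0<t$. For every $t\ne0$, however, Eq.~\ref{support} gives
\[
p\,u\bigl(c+(1-p)t\bigr)+(1-p)\,u(c-pt)>u(c).
\]
That is, $Z_t\succ Z_0$ for all $t\neq0$, contradicting Eq.~\ref{valley}.\ep

\begin{thebibliography}{99}

\bibitem[Acz\'el(1966)]{A66}
Acz\'el, J. (1966). \emph{Lectures on Functional Equations and Their Applications}. Academic Press, New York.

\bibitem[Anscombe and Aumann(1963)]{AA63}
Anscombe, F.~J. and R.~J. Aumann (1963). A definition of subjective probability. \emph{Annals of Mathematical Statistics} 34, 199--205.

\bibitem[Aouani, Chateauneuf, and Ventura(2021)]{ACV21}
Aouani, Z., A. Chateauneuf, and C. Ventura (2021). Propensity for hedging and ambiguity aversion. \emph{Journal of Mathematical Economics} 97, 102543.

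\bibitem[Chateauneuf and Tallon(2002)]{CT02}
Chateauneuf, A. and J.-M. Tallon (2002). Diversification, convex preferences and non-empty core in the Choquet expected utility model. \emph{Economic Theory} 19, 509--523.

\bibitem[Debreu and Koopmans(1982)]{DK82}
Debreu, G. and T.~C. Koopmans (1982). Additively decomposed quasiconvex functions. \emph{Mathematical Programming} 24, 1--38.

\bibitem[Fishburn(1982)]{F82}
Fishburn, P.~C. (1982). \emph{The Foundations of Expected Utility}. Reidel, Dordrecht.

\bibitem[Gilboa and Schmeidler(1989)]{GS89}
Gilboa, I. and D. Schmeidler (1989). Maxmin expected utility with non-unique prior. \emph{Journal of Mathematical Economics} 18, 141--153.

\bibitem[He, Liu, and Wang(2026)]{HLW26}
He, X., F. Liu, and R. Wang (2026). Diversification preferences and risk attitudes. arXiv:2601.04067.

\bibitem[Herstein and Milnor(1953)]{HM53}
Herstein, I.~N. and J. Milnor (1953). An axiomatic approach to measurable utility. \emph{Econometrica} 21, 291--297.

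\bibitem[Jessen, Karpf, and Thorup(1968)]{JKT68}
Jessen, B., J. Karpf, and A. Thorup (1968). Some functional equations in groups and rings. \emph{Mathematica Scandinavica} 22, 257--265.

\bibitem[Principi, Wakker, and Wang(2025)]{PWW25}
Principi, G., P.~P. Wakker, and R. Wang (2025). Anticomonotonicity for preference axioms: The natural counterpart to comonotonicity. \emph{Theoretical Economics} 20, 831--855. arXiv:2307.08542.

\bibitem[Schmeidler(1986)]{S86}
Schmeidler, D. (1986). Integral representation without additivity. \emph{Proceedings of the American Mathematical Society} 97, 255--261.

\bibitem[Schmeidler(1989)]{S89}
Schmeidler, D. (1989). Subjective probability and expected utility without additivity. \emph{Econometrica} 57, 571--587.

\bibitem[Wakker and Yang(2019)]{WY19}
Wakker, P.~P. and J. Yang (2019). A powerful tool for analyzing concave/convex utility and weighting functions. \emph{Journal of Economic Theory} 181, 143--159.

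\end{thebibliography}

\end{document}
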